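\documentclass[12pt]{amsart}

\usepackage{mathrsfs,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{que}[theorem]{Question}

\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\av}[1]{\langle #1\rangle}
\let \e=\varepsilon
\let \ga=\gamma

\begin{document}

\title[A dual property for operator weights]
{On a dual property of the maximal operator on variable $L^p$ spaces with operator weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By theorems of Diening and Lerner, the boundedness of the maximal operator on a weighted variable Lebesgue space with $p_+<\infty$ passes to the associate space. We extend this to matrix and operator weights. For the maximal operator with kernel $\|W(x)W^{-1}(y)\|$ we obtain a dimension-free bound with the optimal power $p_++1$. For the Christ--Goldberg operator and $d\times d$ weights we obtain a bound of order $d^{1/2}$, where $1/2$ is optimal. In infinite dimensions the dual property of the Christ--Goldberg operator can fail, and we determine exactly when it holds.
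\end{abstract}

\maketitle

\section{Introduction}

Let $p:\R^n\to[1,\infty)$ be measurable. The variable Lebesgue space $L^{p(\cdot)}$ is defined by the norm
$$\|f\|_{L^{p(\cdot)}}=\inf\Big\{\lambda>0:\int_{\R^n}|f(x)/\lambda|^{p(x)}dx\le 1\Big\}.$$
We write $p_-$ and $p_+$ for the essential infimum and supremum of $p$, and $p'=p/(p-1)$. For a cube $Q$ put $\av{f}_Q=\frac1{|Q|}\int_Qf$, and let $Mf(x)=\sup_{Q\ni x}\av{|f|}_Q$ be the Hardy--Littlewood maximal operator.

Suppose that $1<p_-\le p_+<\infty$. L.~Diening \cite{D} showed that the boundedness of $M$ on $L^{p(\cdot)}$ implies its boundedness on $L^{p'(\cdot)}$. A.~Lerner \cite{L1} carried this over to the spaces $L^{p(\cdot)}_w$ with norm $\|fw\|_{L^{p(\cdot)}}$, assuming that $w(\cdot)^{p(\cdot)}\in A_\infty$. Recently he removed that assumption \cite{L2} by proving a conjecture of Z.~Nieraeth \cite{N1}: if $M$ is bounded on a $q$-concave Banach function space $X$, $q<\infty$, then $M$ is bounded on the associate space $X'$. See also \cite{GOR} for a description of the admissible scalar weights.

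Here we study the same problem for weights with operator values. Let $H$ be a separable Hilbert space of dimension $d\le\infty$. An \emph{operator weight} $W$ assigns to each $x\in\R^n$ a bounded, positive, invertible operator on $H$, so that $W(\cdot)v$ is measurable for all $v\in H$. If $d<\infty$, it is called a matrix weight. No integrability is assumed. The weighted maximal operator has two natural versions. The first is the Christ--Goldberg operator \cite{CG,G},
$$M_Wf(x)=\sup_{Q\ni x}\frac1{|Q|}\int_Q|W(x)W^{-1}(y)f(y)|\,dy,$$
acting on $H$-valued functions. The second acts on scalar functions and is modelled on Roudenko's form of the matrix $A_p$ condition \cite{R}:
$$\cM_Wf(x)=\sup_{Q\ni x}\frac1{|Q|}\int_Q\|W(x)W^{-1}(y)\|\,|f(y)|\,dy.$$
Denote by $\|M_W\|_X$ the best constant in $\|M_Wf\|_X\le c\,\||f|\|_X$, and similarly for $\cM_W$. Clearly $\|M_W\|_X\le\|\cM_W\|_X$. If $d=1$ and $W=w$, both operators equal $wM(f/w)$, so their boundedness on $L^{p(\cdot)}$ means that $M$ is bounded on $L^{p(\cdot)}_w$.

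We can now state the main result.

\begin{theorem}\label{mr}
Let $1<p_-\le p_+<\infty$, and let $W$ be an operator weight such that $M_W$ is bounded on $L^{p(\cdot)}$. The following holds with $c$ depending only on $n$ and $p_+$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item If $\cM_W$ is bounded on $L^{p(\cdot)}$, then $\cM_{W^{-1}}$ is bounded on $L^{p'(\cdot)}$, and
$$\|\cM_{W^{-1}}\|_{L^{p'(\cdot)}}\le c\|M_W\|_{L^{p(\cdot)}}\|\cM_W\|_{L^{p(\cdot)}}^{p_+}\le c\|\cM_W\|_{L^{p(\cdot)}}^{p_++1}.$$
\item $M_{W^{-1}}$ is bounded on $L^{p'(\cdot)}$ if and only if $\cM_W$ is bounded on $L^{p(\cdot)}$.
\item If $d<\infty$, then $M_{W^{-1}}$ and $\cM_{W^{-1}}$ are bounded on $L^{p'(\cdot)}$, and
$$\|\cM_{W^{-1}}\|_{L^{p'(\cdot)}}\le c\min\big(d,\sqrt d\,\|M_W\|_{L^{p(\cdot)}}\big)\|M_W\|_{L^{p(\cdot)}}^{p_+}.$$
\end{enumerate}
\end{theorem}

The theorem remains true for every Banach function space with a lower $q$-estimate, with $q$ in place of $p_+$ (Theorem \ref{gen}). Its case $d=1$ therefore contains the dual boundedness theorems of \cite{D,L1,L2}.

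For fixed $d$, the power $p_+$ in (iii) cannot be lowered, as the usual power weights show. Our second result says that a dimension-free bound really costs one more power, and that the factor $\sqrt d$ cannot be replaced by a smaller power of $d$.

\begin{theorem}\label{sharp}
Let $1<p<\infty$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item There are arbitrarily large numbers $K$ and matrix weights $W$ such that
$$\|\cM_W\|_{L^p}\le cK\quad\text{and}\quad\|\cM_{W^{-1}}\|_{L^{p'}}\ge c^{-1}K^{p+1},\qquad c=c(n,p).$$
\item Let $0<a<\min(1/2,1/p)$. For every $d$ there is a $d\times d$ weight $W$ such that
$$\|M_W\|_{L^p}\le c\quad\text{and}\quad\|M_{W^{-1}}\|_{L^{p'}}\ge c^{-1}d^{a},\qquad c=c(n,p,a).$$
Moreover, there is an operator weight on $\ell^2$ for which $M_W$ is bounded on $L^p$ and $M_{W^{-1}}$ is unbounded on $L^{p'}$.
\end{enumerate}
\end{theorem}

For matrix weights, the dual property was known for constant exponents \cite{CG,G} and for log-H\"older exponents \cite{NP}. In those cases the boundedness of $M_W$ is equivalent to a self-dual condition of Muckenhoupt type. For general exponents that condition is insufficient even when $W=1$ (see \cite[Theorem 5.3.4]{DHHR}), and in the abstract theory of \cite{N2} the maximal bounds on a space and on its associate are separate hypotheses. In infinite dimensions much of the matrix theory breaks down \cite{GPTV,HLYY}; questions about the dependence on $d$ are raised in \cite[Section 6]{HY}.

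Two ideas in our proof come from \cite{L2}: concavity produces geometric decay along stopping generations, and the generations are split into residue classes. The argument in \cite{L2} also uses that the averages grow geometrically along stopping cubes. We have no such property, since our averages depend on the point at which they are evaluated. Instead, in Section 3 we reduce $\cM_{W^{-1}}$ to a sparse operator with no loss in the dimension, for an arbitrary Banach function space. In Sections 4 and 5 we estimate this operator without any growth condition. Theorem \ref{sharp} is proved in Section 6.

\section{Preliminaries}

\subsection{Banach function spaces}
We use the axioms of \cite[Definition 2.1]{L1}. Thus a Banach function space (BFS) $X$ is a normed ideal of measurable functions on $\R^n$ with the Fatou property, such that $\chi_E\in X$ and $\int_E|f|\le c_E\|f\|_X$ for bounded measurable $E$. We set $\|f\|_X=\infty$ if $f\notin X$. The associate space $X'$, with
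$$\|g\|_{X'}=\sup_{\|f\|_X\le1}\int_{\R^n}|fg|,$$
is again a BFS, and $X''=X$ isometrically by the Lorentz--Luxemburg theorem \cite{Lux}.

Let $1\le q<\infty$ and $\ga\ge1$. The space $X$ satisfies a \emph{lower $q$-estimate} with constant $\ga$ if
\begin{equation}\label{low}
\Big(\sum_j\|f_j\|_X^q\Big)^{1/q}\le\ga\Big\|\sum_jf_j\Big\|_X
\end{equation}
for all finite families of disjointly supported functions. Every $q$-concave space has this property.

\subsection{Variable $L^p$ spaces}\label{var}
Let $1<p_-\le p_+<\infty$. Then $L^{p(\cdot)}$ is a BFS whose associate space is $L^{p'(\cdot)}$, the norms being equivalent with absolute constants \cite[p.~78]{DHHR}. If $\|f\|_{L^{p(\cdot)}}\le1$, then
$$\|f\|_{L^{p(\cdot)}}^{p_+}\le\int_{\R^n}|f(x)|^{p(x)}dx\le1$$
(see \cite[Corollary 2.23]{CF}). The integral is additive over disjoint supports. Hence $L^{p(\cdot)}$ satisfies \eqref{low} with $q=p_+$ and $\ga=1$.

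\subsection{Dyadic grids and sparse families}
By \cite[Lemma 2.5]{HLP}, there are $3^n$ dyadic grids such that every cube $Q$ lies in a cube $Q'$ from one of them with $|Q'|\le6^n|Q|$.

Let $\cS$ be a finite subset of a dyadic grid. For $P\in\cS$ put
$$E_P=P\setminus\bigcup\{R\in\cS:R\subsetneq P\}.$$
These sets are pairwise disjoint, and $P$ is the union of the sets $E_R$ with $R\subseteq P$. We call $\cS$ \emph{sparse} if $|E_P|\ge|P|/2$ for all $P\in\cS$. Denote by $\nu(R)$ the number of cubes of $\cS$ strictly containing $R$, and list the cubes of $\cS$ containing $R$ as
$$R=R^{(0)}\subsetneq R^{(1)}\subsetneq\dots\subsetneq R^{(\nu(R))}.$$

\begin{lemma}\label{stop}
Let $\cF$ be a finite subset of a dyadic grid. Suppose that for each $P\in\cF$ we are given $\psi_P\ge0$ with $\av{\psi_P}_P=1$. Then there is a sparse family $\cS\subset\cF$ such that every $Q\in\cF$ lies in some $P\in\cS$ with $\av{\psi_P}_Q\le2$.
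\end{lemma}

\begin{proof}
Start with the maximal cubes of $\cF$. Whenever $P$ has been selected, select the maximal cubes $Q\in\cF$, $Q\subset P$, with $\av{\psi_P}_Q>2$. Their total measure is at most $\frac12\int_P\psi_P=|P|/2$, so the resulting family is sparse. For $Q\in\cF$, take the smallest selected cube $P$ containing $Q$.
\end{proof}

By a \emph{linearization} we mean a collection $\cA=\{A_Q\}$ of pairwise disjoint measurable sets $A_Q\subset Q$, indexed by a finite family of cubes. With it we associate the positive operator
$$T_{\cA}\psi=\sum_Q\Big(\frac1{|Q|}\int_{A_Q}\psi\Big)\chi_Q.$$

\subsection{Operator weights}
If $W$ is an operator weight, then so is $W^{-1}$. Fix a countable dense set $V\subset H\setminus\{0\}$, and put $w_v(x)=|W(x)v|$ for $v\ne0$. Then
$$k(x,y):=\|W(x)W^{-1}(y)\|=\|W^{-1}(y)W(x)\|=\sup_{v\in V}\frac{w_v(x)}{w_v(y)}.$$
In particular, $k$ is measurable, $k(y,y)=1$, and
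\begin{equation}\label{sub}
k(x,y)\le k(x,z)k(z,y).
\end{equation}

For $g\ge0$ and a finite family of cubes $\cF$, set
$$\cM^{\cF}g(y)=\max_{Q\in\cF}\av{gk(\cdot,y)}_Q\chi_Q(y).$$
Passing to dyadic grids and using the Fatou property, we get
\begin{equation}\label{fin}
\|\cM_{W^{-1}}g\|_{X'}\le18^n\sup_{\cF}\|\cM^{\cF}g\|_{X'}.
\end{equation}
Here $\cF$ runs over the finite subsets of dyadic grids such that $\int_Qg>0$ for all $Q\in\cF$.

Given a linearization $\cA$ and $g\ge0$, define
$$\Gamma_{\cA}g=\sup_{v\in V}\frac{T_{\cA}(gw_v)}{w_v}.$$
By Fatou's lemma,
\begin{equation}\label{Gam}
T_{\cA}(gw_v)\le w_v\,\Gamma_{\cA}g\quad\text{everywhere, for all }v\in H\setminus\{0\}.
\end{equation}

\begin{lemma}\label{dual}
Let $M_W$ be bounded on a BFS $X$. Then $\|M_W\|_X\ge1$, $w_v\chi_Q\in X$ for all $v$ and $Q$, and
$$\|\Gamma_{\cA}g\|_{X'}\le\|M_W\|_X\|g\|_{X'}.$$
\end{lemma}

\begin{proof}
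Take a bounded set $E$ of positive measure on which $w_v$ is bounded. Then $M_W(\chi_EWv)=w_vM\chi_E$, which gives the first two claims.

Next, let $v(\cdot)$ be a measurable $V$-valued function and let $f\ge0$. The function ${\bf f}(y)=f(y)W(y)v(y)/w_{v(y)}(y)$ satisfies $|{\bf f}|=f$, and
\begin{align*}
\int f(y)\frac{T_{\cA}(gw_{v(y)})(y)}{w_{v(y)}(y)}\,dy
&=\sum_Q\int_{A_Q}\frac{g(x)}{|Q|}\int_Q|W(x)W^{-1}(y){\bf f}(y)|\,dy\,dx\\
&\le\int g\,M_W{\bf f}\le\|M_W\|_X\|f\|_X\|g\|_{X'}.
\end{align*}
A maximum over finitely many $v\in V$ is attained at a measurable $v(\cdot)$. The last claim now follows by monotone convergence.
\end{proof}

\section{Maximal operators on associate spaces}
In this section $X$ is an arbitrary BFS. For a sparse family $\cS$ define
$$\cT_{\cS}f(x)=\sum_{P\in\cS}\Big(\frac1{|P|}\int_{E_P}k(x,y)f(y)\,dy\Big)\chi_P(x).$$

\begin{theorem}\label{char}
Let $M_W$ be bounded on $X$, and let $A=\sup_{\cS}\|\cT_{\cS}\|_X$, where the supremum is over all sparse families. Then
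$$A\le\|\cM_{W^{-1}}\|_{X'}\le8\cdot18^nA\|M_W\|_X.$$
\end{theorem}

\begin{proof}
Fix $0\le g\in X'$ and put $\beta_P(z)=\av{gk(\cdot,z)}_P$. The adjoint of $\cT_{\cS}$ is given by
$$\cT_{\cS}^{\star}g=\sum_{P\in\cS}\beta_P\chi_{E_P}\le\cM_{W^{-1}}g,$$
and the left inequality follows.

Now assume that $A<\infty$, and fix a family $\cF$ as in \eqref{fin}. Considering $\cS=\{P\}$, we see that $0<\beta_P<\infty$ a.e. on $P$ for each $P\in\cF$. Set
$$b_P(x)=\frac1{|P|}\int_P\frac{k(x,z)}{\beta_P(z)}\,dz.$$
Then $\av{gb_P}_P=1$. Let $\cS$ be given by Lemma \ref{stop} with $\psi_P=gb_P$. Put $h=\cT_{\cS}^{\star}g$ and $\cA=\{E_P\}_{P\in\cS}$.

Let $P\in\cS$. Since $w_v(x)\le k(x,z)w_v(z)$ and $h=\beta_P$ on $E_P$, the Cauchy--Schwarz inequality gives
$$|E_P|^2w_v(x)\le\int_{E_P}\frac{k(x,z)}{\beta_P(z)}\,dz\int_{E_P}hw_v.$$
Hence, for $y\in P$, by \eqref{Gam},
$$w_v(x)\le4b_P(x)\frac1{|P|}\int_{E_P}hw_v\le4b_P(x)w_v(y)\Gamma_{\cA}h(y).$$
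Taking the supremum over $v$, we arrive at
$$k(x,y)\le4b_P(x)\,\Gamma_{\cA}h(y)\qquad(x,y\in P).$$
Every $Q\in\cF$ lies in some $P\in\cS$ with $\av{gb_P}_Q\le2$. Therefore $\cM^{\cF}g\le8\Gamma_{\cA}h$. Since $\|h\|_{X'}\le A\|g\|_{X'}$, it remains to apply Lemma~\ref{dual} and \eqref{fin}.
\end{proof}

The next result shows that the operator $\cM_W$ cannot be avoided, even if one is interested only in the Christ--Goldberg operator.

\begin{theorem}\label{conv}
If $M_W$ is bounded on $X$ and $M_{W^{-1}}$ is bounded on $X'$, then
$$\|\cM_W\|_X\le c_n\|M_W\|_X^3\|M_{W^{-1}}\|_{X'}^2.$$
\end{theorem}

\begin{proof}
We apply Theorem \ref{char} to $W^{-1}$ and $X'$. It then suffices to show that, for every sparse $\cS$ and every non-zero $0\le g\in X'$, the function
$$\Psi(y)=\sum_{P\in\cS}\Big(\frac1{|P|}\int_{E_P}k(x,y)g(x)\,dx\Big)\chi_P(y)$$
satisfies
\begin{equation}\label{goal}
\|\Psi\|_{X'}\le64\|M_W\|_X^3\|M_{W^{-1}}\|_{X'}\|g\|_{X'}.
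\end{equation}

Put $w_u^*(x)=|W^{-1}(x)u|$. Then
$$|(u,v)|\le w_u^*(z)w_v(z)\quad\text{for all }z,\qquad k(x,y)=\sup_{u,v\in V}\frac{|(u,v)|}{w_u^*(x)w_v(y)}.$$
By Lemma \ref{dual}, $w_v$ and $w_v^*$ are locally integrable. As $w_vw_v^*\ge|v|^2$, so are their logarithms. Denote by
$$[\psi]_P=\exp\Big(\frac1{|E_P|}\int_{E_P}\log\psi\Big)$$
the geometric mean over $E_P$. It is multiplicative and does not exceed the arithmetic mean. We have $|(u,v)|\le[w_u^*]_P[w_v]_P$, and so
\begin{equation}\label{fact}
k(x,y)\le a_P^*(x)a_P(y),\qquad a_P^*=\sup_{u\in V}\frac{[w_u^*]_P}{w_u^*},\quad a_P=\sup_{v\in V}\frac{[w_v]_P}{w_v}.
\end{equation}

Lemma \ref{dual}, applied to $W^{-1}$, $X'$ and the function $\chi_P$, shows that $a_P^*<\infty$ a.e. on $P$. Choose a measurable $V$-valued function $u(\cdot)$ such that
$$a_P^*(x)\le2[w^*_{u(x)}]_P/w^*_{u(x)}(x)\quad\text{for a.e. }x\in E_P,\ P\in\cS.$$
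Set
$${\bf g}(x)=g(x)\frac{W^{-1}(x)u(x)}{w^*_{u(x)}(x)},\qquad h=M_{W^{-1}}{\bf g}+\e\sum_{P\in\cS}\chi_{E_P},$$
where $\e>0$ is so small that $\|h\|_{X'}\le2\|M_{W^{-1}}\|_{X'}\|g\|_{X'}$. Then $\log h$ is integrable on each $E_P$. Using $[w_u^*]_P=[h]_P[w_u^*/h]_P$, we obtain
\begin{align*}
\frac1{|P|}\int_{E_P}ga_P^*
&\le\frac{2[h]_P}{|E_P|}\int_{E_P}\frac1{h(z)}\Big(\frac1{|P|}\int_{E_P}g(x)\frac{w^*_{u(x)}(z)}{w^*_{u(x)}(x)}\,dx\Big)dz\\
&\le2[h]_P,
\end{align*}
because the expression in parentheses is at most $M_{W^{-1}}{\bf g}(z)$. Together with \eqref{fact}, this yields
\begin{equation}\label{term}
\frac1{|P|}\int_{E_P}k(x,y)g(x)\,dx\le4\sup_{v\in V}\frac1{w_v(y)|P|}\int_{E_P}hw_v.
\end{equation}

It remains to sum over $P$. Let $T$ and $\Gamma$ correspond to the linearization $\{E_P\}_{P\in\cS}$. For $P\in\cS$ we have $T\chi_P\ge\frac12\sum_{P'\in\cS,P'\subseteq P}\chi_{P'}$. Let $y\in E_R$ and $P=R^{(t)}$. There are $(t+1)(t+2)/2$ pairs of cubes of $\cS$ with $R\subseteq P''\subseteq P'\subseteq P$. Hence, iterating \eqref{Gam},
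$$\frac{(t+1)(t+2)}8\,\frac1{|P|}\int_{E_P}hw_v\le T^3(hw_v)(y)\le w_v(y)\Gamma^3h(y).$$
So the right-hand side of \eqref{term} is at most $\frac{32}{(t+1)(t+2)}\Gamma^3h(y)$. Summing over $t\ge0$ gives $\Psi\le32\,\Gamma^3h$, and \eqref{goal} follows from Lemma \ref{dual}.
\end{proof}

\section{Proof of Theorem \ref{mr}}
In view of Section \ref{var}, Theorem \ref{mr} is a particular case of the following statement.

\begin{theorem}\label{gen}
Let $X$ be a BFS satisfying \eqref{low}, and let $M_W$ be bounded on $X$. The following holds with $c=c(n,q,\ga)$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item $\|\cM_{W^{-1}}\|_{X'}\le c\|M_W\|_X\|\cM_W\|_X^q$.
\item $M_{W^{-1}}$ is bounded on $X'$ if and only if $\cM_W$ is bounded on $X$.
\item If $d<\infty$, then $\|\cM_{W^{-1}}\|_{X'}\le c\min(d,\sqrt d\,\|M_W\|_X)\|M_W\|_X^q$.
\end{enumerate}
\end{theorem}

We need sparse bounds for kernels of two kinds, so we isolate their common property.

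\begin{definition}
Let $B\ge1$. A measurable kernel $\kappa:\R^n\times\R^n\to(0,\infty)$ with $\kappa(y,y)=1$ is \emph{$B$-regular} on $X$ if, for every linearization $\cA$ and every $0\le g\in X'$, there is a function $\widetilde g$ with values in $[0,\infty]$ such that $\|\widetilde g\|_{X'}\le B\|g\|_{X'}$ and
\begin{equation}\label{reg}
T_{\cA}\big(g\kappa(\cdot,y)\big)(z)\le\widetilde g(z)\kappa(z,y)\quad\text{for all }y,z.
\end{equation}
\end{definition}

\begin{lemma}\label{key}
Let $X$ satisfy \eqref{low}, and let $\kappa$ be $B$-regular on $X$. Then for every sparse family $\cS$, all pairwise disjoint measurable sets $G_P\subset P$, and all $f\ge0$,
$$\Big\|\sum_{P\in\cS}\Big(\frac1{|P|}\int_{G_P}\kappa(\cdot,y)f(y)\,dy\Big)\chi_P\Big\|_X\le(4\ga B)^q\|f\|_X.$$
\end{lemma}

This lemma is the only place where \eqref{low} enters. We take it for granted here and prove it in Section 5.

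\begin{proof}[Proof of Theorem \ref{gen}]
Suppose that $\cM_W$ is bounded on $X$. By \eqref{sub}, the kernel $k$ satisfies \eqref{reg} with $\widetilde g(z)=T_{\cA}(gk(\cdot,z))(z)$. For $f\ge0$,
$$\int f\widetilde g=\sum_Q\int_{A_Q}g(x)\av{k(x,\cdot)f}_Q\,dx\le\int g\,\cM_Wf,$$
so $k$ is $\|\cM_W\|_X$-regular. Lemma \ref{key} gives $\|\cT_{\cS}\|_X\le(4\ga\|\cM_W\|_X)^q$, and (i) follows from Theorem \ref{char}. Part (ii) follows from (i) and Theorem \ref{conv}.

Let now $d<\infty$. By \eqref{Gam} and Lemma \ref{dual}, every kernel
\begin{equation}\label{kv}
\kappa(x,y)=\frac{w_{v(y)}(x)}{w_{v(y)}(y)},\qquad v:\R^n\to H\setminus\{0\}\text{ measurable},
\end{equation}
is $\|M_W\|_X$-regular, with $\widetilde g=\Gamma_{\cA}g$.

Let $\xi=\sum_{m=1}^d\pm e_m$, where $\{e_m\}$ is an orthonormal basis and the signs are independent and uniformly distributed. If $U$ is a matrix and $e$ is a unit vector, Khintchine's inequality gives
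$$|U^*e|\le c\,{\mathbb E}|(\xi,U^*e)|\le c\,{\mathbb E}|U\xi|.$$
Thus $k\le c\sqrt d\;{\mathbb E}\kappa_\xi$, where $\kappa_\xi$ is the kernel \eqref{kv} with $v(y)=W^{-1}(y)\xi$. By Lemma \ref{key}, $\|\cT_{\cS}\|_X\le c\sqrt d\,\|M_W\|_X^q$. Theorem \ref{char} then yields
$$\|\cM_{W^{-1}}\|_{X'}\le c\sqrt d\,\|M_W\|_X^{q+1}.$$

For the other bound in (iii) we use a stopping time of the kind employed in convex body domination (cf. \cite{NPTV} and \cite[Theorem C]{N2}). Fix $0\le g\in X'$ and $\cF$ as in \eqref{fin}. For $P\in\cF$, the expression $\|v\|_P=\av{gw_v}_P$ is finite by Lemma \ref{dual} and defines a norm on $H$. By Auerbach's lemma, there is a basis $v_1,\dots,v_d$ with $\|v_m\|_P=1$ in which all coordinates of any $v$ are at most $\|v\|_P$ in modulus. Put $b_P=\frac1d\sum_mw_{v_m}$. Then
$$\av{gb_P}_P=1,\qquad w_v\le d\,\|v\|_P\,b_P.$$
Let $\cS$ be given by Lemma \ref{stop} with $\psi_P=gb_P$. We obtain
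$$\cM^{\cF}g(y)\le2d\max_{P\in\cS}\,\sup_{v\in V}\frac{\|v\|_P}{w_v(y)}\chi_P(y).$$
Hence there are pairwise disjoint sets $G_P\subset P$ and a kernel $\kappa$ of the form \eqref{kv} such that
$$\cM^{\cF}g(y)\le4d\sum_{P\in\cS}\av{g\kappa(\cdot,y)}_P\chi_{G_P}(y).$$
The operator on the right is $4d$ times the adjoint of the one in Lemma~\ref{key}. By \eqref{fin}, $\|\cM_{W^{-1}}\|_{X'}\le cd\,\|M_W\|_X^q$.
\end{proof}

\section{Proof of Lemma \ref{key}}
We may assume that $f\in X$. Let $N=\lceil(4\ga B)^q\rceil$ and
$$u_P(x)=\frac1{|P|}\int_{G_P}\kappa(x,y)f(y)\,dy.$$
Fix $i\in\{0,\dots,N-1\}$. Let $\cS_i$ consist of the cubes $P\in\cS$ with $\nu(P)\equiv i\pmod N$, and put $f_i=\sum_{P\in\cS_i}f\chi_{G_P}$. We will show that
\begin{equation}\label{class}
\Big\|\sum_{P\in\cS_i}u_P\chi_P\Big\|_X\le2B\|f_i\|_X.
\end{equation}
This implies the lemma. Indeed, the functions $f_i$ are disjointly supported, so by H\"older's inequality and \eqref{low},
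$$2B\sum_{i=0}^{N-1}\|f_i\|_X\le2B\ga N^{1-1/q}\|f\|_X\le(4\ga B)^q\|f\|_X.$$

For $t\ge0$ let ${\mathcal R}_t$ be the set of $R\in\cS$ with $\nu(R)\ge t$ and $R^{(t)}\in\cS_i$. Define
$$\varphi_t=\sum_{R\in{\mathcal R}_t}u_{R^{(t)}}\chi_{E_R},\qquad\Phi_t=\max_{R\in{\mathcal R}_t}u_{R^{(t)}}\chi_R,$$
both being zero if ${\mathcal R}_t$ is empty. Then
$$\sum_{P\in\cS_i}u_P\chi_P=\sum_{t\ge0}\varphi_t,\qquad\varphi_t\le\Phi_t,\qquad\Phi_{t+1}\le\Phi_t.$$
We claim that
\begin{equation}\label{two}
\|\Phi_0\|_X\le B\|f_i\|_X\quad\text{and}\quad\|\Phi_t\|_X\le2B\|\varphi_t\|_X.
\end{equation}

To see this, fix $t$ and choose a linearization $\cA=\{A_R\}_{R\in{\mathcal R}_t}$ such that $\Phi_t=\sum_Ru_{R^{(t)}}\chi_{A_R}$. Let $0\le g\in X'$, and let $\widetilde g$ be as in \eqref{reg}. If $t=0$, then \eqref{reg} with $z=y$ gives
$$\int g\Phi_0=\sum_{P\in\cS_i}\int_{G_P}f(y)\Big(\frac1{|P|}\int_{A_P}g(x)\kappa(x,y)\,dx\Big)dy\le\int f_i\widetilde g.$$
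For any $t$, integrating \eqref{reg} in $y$ shows that $T_{\cA}(gu_P)\le\widetilde gu_P$ for all $P$. In particular,
$$\frac1{|R|}\int_{A_R}gu_{R^{(t)}}\le\widetilde g(z)u_{R^{(t)}}(z)\qquad(z\in R\in{\mathcal R}_t).$$
Integrate this over $E_R$ and sum over $R$ to get $\int g\Phi_t\le2\int\widetilde g\varphi_t$. Both estimates in \eqref{two} follow by duality.

Now let $I_l=\{lN,\dots,(l+1)N-1\}$ and $U_l=\sum_{t\in I_l}\varphi_t$. The function $\varphi_t$ lives on the sets $E_R$ with $\nu(R)\equiv i+t\pmod N$. Therefore the summands of $U_l$ have disjoint supports, and $U_l\le\Phi_{lN}$. Consequently $U_{l+1}\le\Phi_t$ for every $t\in I_l$. By \eqref{two} and \eqref{low},
$$N^{1/q}\|U_{l+1}\|_X\le\Big(\sum_{t\in I_l}\|\Phi_t\|_X^q\Big)^{1/q}\le2B\Big(\sum_{t\in I_l}\|\varphi_t\|_X^q\Big)^{1/q}\le2B\ga\|U_l\|_X.$$
By the choice of $N$, $\|U_{l+1}\|_X\le\frac12\|U_l\|_X$. Hence
$$\sum_{l\ge0}\|U_l\|_X\le2\|U_0\|_X\le2\|\Phi_0\|_X\le2B\|f_i\|_X,$$
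which proves \eqref{class}.\qed

\section{Proof of Theorem \ref{sharp}}
It is enough to construct the examples for $n=1$. Indeed, let $W$ depend only on $x_1$. Each of our maximal operators on $\R^n$ is dominated by its one-dimensional version followed by $M$ in the remaining variables. The lower bounds below use only intervals of length at most $1$, so they persist after the test function is multiplied by $\chi_{[0,1)^{n-1}}$.

All our weights are diagonal. We will use the Fefferman--Stein inequality \cite{FS}
\begin{equation}\label{FS}
\int(Mf)^su\le c_s\int|f|^sMu\qquad(s>1,\ u\ge0).
\end{equation}

\subsection{Proof of part (i)}
Put $r=(1+p)/2$, and fix $\theta\in(0,1)$ with $\theta^p>1/3$ and $\theta^{r'}>1/3$. Let $L\in{\mathbb N}$, $K=L^{1/p}$, and take an integer $N\ge K^{r'}$. In this subsection $c$ depends only on $p$.

\emph{The scalar part of the weight.} We start with a triadic construction, similar in spirit to that in \cite{RT}. Let $\ell_j=3^{-(N+1)j}$ and $\cF_0=\{[0,1)\}$. For $0\le j<L$, divide each interval of $\cF_j$ into $3^N$ equal intervals, called \emph{$j$-cells}. Let $\cF_{j+1}$ consist of their middle thirds, which have length $\ell_{j+1}$. Denote by $\Omega_j$ the union of $\cF_j$, and set $\Omega_j=\emptyset$ for $j>L$. Define
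$$\delta=\sum_{j=1}^L\chi_{\Omega_j},\qquad w=3^{\delta/p}.$$

If $J$ is an interval with $|J|\ge\ell_i$, the members of $\cF_i$ meeting $J$ have total length at most $3|J|$. Hence
\begin{equation}\label{dens}
|J\cap\Omega_{i+t}|\le3^{1-t}|J|\qquad(t\ge0,\ |J|\ge\ell_i).
\end{equation}
Let $J$ be any interval and $m=\min_J\delta$. Since $J\not\subset\Omega_{m+1}$, the interval $J$ can meet $\Omega_{m+2}$ only if $|J|\ge\ell_{m+2}$. By \eqref{dens},
$$|J\cap\{\delta\ge m+t\}|\le3^{3-t}|J|\qquad(t\ge0).$$
It follows that
\begin{equation}\label{A1}
M(\lambda^\delta)\le27\lambda^\delta\sum_{t=0}^L(\lambda/3)^t\qquad(\lambda\ge1).
\end{equation}

\emph{The matrix weight.} For $0\le j<L$ and $0\le s<N$, let ${\mathcal I}_{j,s}$ be the family obtained by dividing each interval of $\cF_j$ into $3^s$ equal parts. For $I\in{\mathcal I}_{j,s}$, let $B_I$ be the left third of $I$; it is a union of $j$-cells. In each $j$-cell contained in the right third of $I$, divide the left third of the cell into $N$ equal parts and take the $(s+1)$-st one. Let $G_I$ be the union of these parts. Then $|G_I|=|I|/(9N)$, $\delta=j$ on $G_I$, and the sets $G_I$ are pairwise disjoint.

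Put $m_j=\max(1,K\theta^{(\delta-j)_+})$, and for $I\in{\mathcal I}_{j,s}$ define
$$\mu_I=K\text{ on }B_I,\qquad\mu_I=1\text{ on }G_I,\qquad\mu_I=m_j\text{ elsewhere}.$$
Let $W$ be the diagonal matrix with entries $w\mu_I$, where $I$ runs over all the families ${\mathcal I}_{j,s}$. Then
$$k(x,y)=\frac{w(x)}{w(y)}\max_I\frac{\mu_I(x)}{\mu_I(y)}.$$

\emph{The upper bound.} Fix an interval $J$ and $x\in J$. Let $i\ge0$ be the least integer with $\ell_i\le|J|$, and set
$$S=\bigcup_{I:\,x\in B_I}G_I,\qquad\phi=\theta^{-(\delta-i+1)_+}+K\chi_S.$$
Note that $\phi\ge1$. We claim that for all $y\in J$ and $I\in{\mathcal I}_{j,s}$,
\begin{equation}\label{ratio}
\frac{\mu_I(x)}{\mu_I(y)}\le K\theta^{\delta(x)-\delta(y)}+\phi(y).
\end{equation}
Since $1\le\mu_I\le K$, this is clear if $\delta(x)\le\delta(y)$. If $\delta(x)>\delta(y)$, there are four cases.
\begin{itemize}
\item If $x\notin B_I$ and $y\notin G_I$, the ratio is at most $m_j(x)/m_j(y)\le1$.
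\item If $x\notin B_I$ and $y\in G_I$, then $\delta(y)=j$, and the ratio is at most $m_j(x)=\max(1,K\theta^{\delta(x)-\delta(y)})$.
\item If $x\in B_I$ and $y\in G_I$, then $y\in S$.
\item If $x\in B_I$ and $y\notin G_I$, the ratio equals $1$ unless $y\in\Omega_{j+1}\setminus B_I$. In the latter case $y$ lies in the middle third of a $j$-cell not containing $x$. Then $|J|\ge\ell_{j+1}$, so $i\le j+1$, and the ratio is at most $\theta^{-(\delta(y)-j)}\le\phi(y)$.
\end{itemize}
This proves \eqref{ratio}.

If $x\in B_I$ and $G_I$ meets $J$, then $|I|\le3|J|$. The lengths of the intervals $I$ containing $x$ are distinct powers of $3$, and hence $|S\cap J|\le|J|/(2N)$. From this, \eqref{dens}, and the choice of $N$ and $\theta$, we get $\av{\phi^{r'}}_J\le c$. Therefore, by \eqref{ratio} and H\"older's inequality,
$$\cM_Wf\le K\,w_1M(f/w_1)+c\,w\big(M(|f/w|^r)\big)^{1/r},\qquad w_1=w\theta^\delta.$$
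Applying \eqref{A1} with $\lambda=3\theta^p$ and with $\lambda=3$ gives $M(w_1^p)\le cw_1^p$ and $M(w^p)\le cLw^p$. By \eqref{FS},
$$\|\cM_W\|_{L^p}\le c(K+L^{1/p})\le cK.$$

\emph{The lower bound.} Let $g=w^{p-1}\chi_{[0,1)}$. Then $\|g\|_{L^{p'}}^{p'}=\int_0^13^\delta\le L+1$. For $0\le t\le L-j$, the set $\{\delta=j+t\}$ has density at least $\frac23\,3^{-t}$ in every $j$-cell. Hence, for $I\in{\mathcal I}_{j,s}$ and $y\in G_I$,
$$\cM_{W^{-1}}g(y)\ge\frac K{w(y)|I|}\int_{B_I}3^\delta\ge\frac29K(L-j)3^{j/p'}.$$
For fixed $j$, the union of all these sets $G_I$ has measure $3^{-j}/9$. Thus
$$\|\cM_{W^{-1}}g\|_{L^{p'}}^{p'}\ge c^{-1}K^{p'}\sum_{j=0}^{L-1}(L-j)^{p'}\ge c^{-1}K^{p'}L^{p'+1}.$$
We conclude that $\|\cM_{W^{-1}}\|_{L^{p'}}\ge c^{-1}KL=c^{-1}K^{p+1}$.\qed

\subsection{Proof of part (ii)}
Let $s=\max(2,p)$, so that $as<1$. Take finitely or countably many points $z_i\in\R$, with only finitely many in any bounded set, and numbers $\e_i>0$. Let $W$ be diagonal with entries
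$$\omega_i(x)=\min(1,|x-z_i|+\e_i)^{-a}.$$
Then $W$ is an operator weight. We first show that $\|M_W\|_{L^p}\le c(p,a)$ for any such choice.

The function $t\mapsto\min(1,t+\e_i)$ is non-decreasing, while its quotient by $t$ is non-increasing. Hence
$$\Big(\frac{\omega_i(x)}{\omega_i(y)}\Big)^s\le2+\sigma_i(x,y),\qquad
\sigma_i(x,y)=\Big(\frac{|y-z_i|}{|x-z_i|}\Big)^{as}\chi_{\{2|x-z_i|<|y-z_i|\}}.$$
Where $\sigma_i\ne0$ we have $|x-y|\ge|y-z_i|/2$, and therefore
\begin{equation}\label{sig}
\int_{\R}\frac{\sigma_i(x,y)}{|x-y|}\,dx\le\frac4{1-as}.
\end{equation}

Given $f=(f_i)$, put $h=|f|$ and $\sigma(x,y)=\sum_i\sigma_i(x,y)|f_i(y)|^2/h(y)^2$, with $\sigma=0$ where $h(y)=0$. Since $s\ge2$, Jensen's inequality gives
$$|W(x)W^{-1}(y)f(y)|\le\big(2+\sigma(x,y)^{1/s}\big)h(y).$$
Set $F(x)=\int\sigma(x,y)h(y)^p|x-y|^{-1}dy$. By \eqref{sig}, $\int F\le c\int h^p$. If $J$ is an interval containing $x$, then $\av{\sigma(x,\cdot)h^p}_J\le F(x)$. As $\frac1s+(1-\frac ps)\le1$, H\"older's inequality yields
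$$M_Wf\le2Mh+F^{1/s}(Mh)^{1-p/s}.$$
One more application of H\"older's inequality shows that $\|M_Wf\|_{L^p}\le c\|h\|_{L^p}$.

Now take $z_i=i/d$ and $\e_i=1/d$ for $0\le i<d$, and let $\{e_i\}$ be the coordinate vectors. Define $g=e_i$ on $[z_i,z_i+1/d)\cap[0,1/4)$, and $g=0$ outside $[0,1/4)$. For $x\in[0,1/4)$ and $y\in[1/2,1)$,
$$|W^{-1}(y)W(x)g(x)|\ge(d/8)^a.$$
Thus $M_{W^{-1}}g\ge\frac14(d/8)^a$ on $[1/2,1)$, and $\|M_{W^{-1}}\|_{L^{p'}}\ge c^{-1}d^a$.

Finally, use all the points $2d+i/d$, $d\in{\mathbb N}$, $0\le i<d$, with the numbers $1/d$ as before. For the resulting weight on $\ell^2$, the operator $M_W$ is bounded on $L^p$, and the lower bound holds for every $d$.\qed

\section{Concluding remarks and open questions}

\subsection{About the exponents}
The power $p_+$ in Theorem \ref{mr}(iii) is attained in the scalar case by the power weights of \cite{B}. Let $n=d=1$ and $w=|x|^{(\e-1)/p}$, $0<\e<1$. Then $\|M_w\|_{L^p}\le c\e^{-1/p}$ by \eqref{FS}, while $M_{w^{-1}}g\ge\e^{-1}g$ for $g=w^{p-1}\chi_{(0,1)}$.

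So the power $p_+$ and the power $1/2$ of $d$ are each optimal. However, in Theorem \ref{mr}(iii) they occur in two different estimates, and we have not been able to combine them.

\begin{que}
Is it true that $\|M_{W^{-1}}\|_{L^{p'(\cdot)}}\le c\sqrt d\,\|M_W\|_{L^{p(\cdot)}}^{p_+}$, with $c$ depending only on $n$ and $p_+$?
\end{que}

Our bound exceeds this one by the factor $\min(\sqrt d,\|M_W\|_{L^{p(\cdot)}})$. Note also that the optimality of $1/2$ is obtained on $L^p$ with $p\le2$. For a fixed $p>2$ our example only excludes powers of $d$ below $1/p$.

\subsection{An application}
Let $d<\infty$, and let $T$ be a Calder\'on--Zygmund operator acting componentwise. The convex body domination theorem \cite{NPTV} implies that for every bounded, compactly supported $f$,
$$|W(x)Tf(x)|\le c\sum_{Q\in{\mathcal P}}\av{|W(x)f(\cdot)|}_Q\chi_Q(x)\quad\text{a.e.},$$
where the cubes $Q\in{\mathcal P}$ contain pairwise disjoint sets $F_Q$ with $|Q|\le c|F_Q|$, and $c=c(n,d,T)$. Using \eqref{sub} with $z\in F_Q$ and averaging over $z$, we obtain for $g\ge0$
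$$\int_{\R^n}|WTf|\,g\le c\int_{\R^n}\cM_W(|Wf|)\,\cM_{W^{-1}}g.$$
By parts (ii) and (iii) of Theorem \ref{mr}, both maximal operators on the right are bounded as soon as $M_W$ is. This gives the following statement, proved in \cite[Theorem A]{NP} for log-H\"older exponents.

\begin{cor}
Let $1<p_-\le p_+<\infty$, and let $W$ be a matrix weight such that $M_W$ is bounded on $L^{p(\cdot)}$. Then
$$\||WTf|\|_{L^{p(\cdot)}}\le C\||Wf|\|_{L^{p(\cdot)}}$$
for all bounded, compactly supported $f$.
\end{cor}

\end{document}
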